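\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\bs}{\boldsymbol}
\newcommand{\al}{\bs\alpha}\newcommand{\be}{\bs\beta}\newcommand{\ga}{\bs\gamma}
\newcommand{\e}{\bs e}\newcommand{\p}{\bs p}\newcommand{\q}{\bs q}
\newcommand{\w}{\bs w}\newcommand{\uu}{\bs u}\newcommand{\one}{\bs 1}
\newcommand{\eps}{\varepsilon}\newcommand{\Rb}{\overline R}
\DeclareMathOperator{\edim}{edim}

\title{Embedding dimension of good semigroups in $\N^d$ and the failure of Wilf's inequality for value semigroups}
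\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We answer a question of Maugeri and Zito by showing that Wilf's inequality fails for value semigroups of curves with many branches, in every sufficiently large embedding dimension. We also prove their conjecture on good semigroups of $\N^2$ of maximal embedding dimension, and show that its analogue is false for every $d\ge3$.
\end{abstract}

\noindent\emph{Mathematics Subject Classification 2020:} 20M14, 14H20, 13H10.

\section{Introduction}

This article deals with two problems on the embedding dimension of a good semigroup. Good semigroups were introduced in \cite{BDF}. They are submonoids of $\N^d$ modelled on the value semigroups of curve singularities with $d$ branches, although not all of them come from a curve. For $d=1$ they are the numerical semigroups.

For $d\ge2$ a local good semigroup is not finitely generated, so its embedding dimension needs a different definition. Building on the value semiring of \cite{CH}, Maugeri and Zito \cite{MZ} defined $\edim(S)$ as the least size of a set $\eta$ such that $S$ is minimal among the good semigroups containing $\eta$.

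With this notion, Wilf's inequality \cite{Wilf} makes sense for every $d$. If $S$ has conductor $\bs c$ and length $l(S)$, it reads
\begin{equation}\label{wilf}
c_1+\cdots+c_d\le \edim(S)\, l(S).
\end{equation}
For $d=1$ this is Wilf's conjecture; see \cite{Almost} for recent progress. In \cite[Section 3.2]{MZ2}, Maugeri and Zito formulated \eqref{wilf} in $\N^d$. They checked it in $\N^2$ up to genus $22$, and then found a good semigroup violating it. They asked whether it holds at least for value semigroups \cite[Remark 3.9]{MZ2}.

Our main result, Theorem \ref{main}, gives a negative answer. For every large $r$ there are curve singularities whose value semigroups have embedding dimension $r$ and violate \eqref{wilf} by arbitrarily large amounts. The number of branches in these examples is unbounded. In particular, we do not decide the question restricted to two branches.

One can also write \eqref{wilf} with the embedding dimension of the ring, as in \cite{DM}. That number is at most $\edim(S)$ and can be smaller, so a counterexample for rings need not be one for semigroups. We construct our curves so that the two numbers agree.

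The second problem concerns maximal embedding dimension. Let $\e$ be the multiplicity vector of $S$ and $M=S\setminus\{\bs0\}$. For $d=2$, it is shown in \cite{MZ}, using the levels of the Ap\'ery set, that $\edim(S)\le e_1+e_2$, with equality for Arf semigroups. It is conjectured there that equality holds exactly when $M+M=\e+M$. We know of no published proof of either implication, and an equivalent form of the last condition is taken as the definition of maximal embedding dimension in \cite{CD}. Theorem \ref{med} proves the conjecture and shows that the two notions differ as soon as $d\ge3$.

Section 2 contains the definitions. In Section 3 we prove a form of Nakayama's lemma for good semigroups, which is used for both problems. In Section 4 we construct finite sets of points that are dependent in some large degree, while their double points are almost independent in that degree. This relies on a theorem of Ordentlich, Regev and Weiss on lattice coverings \cite{ORW}. In Section 5 we turn these sets into curves violating \eqref{wilf}. Section 6 treats maximal embedding dimension.

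\section{Preliminaries}

We order $\Z^d$ componentwise and write $\wedge$ and $\vee$ for infimum and supremum. The unit vectors are $\uu_1,\dots,\uu_d$, their sum is $\one$, and $|\p|=\sum p_i$. A set $E\subseteq\N^d$ is \emph{good} if the following hold.
\begin{itemize}
\item[(G1)] If $\al,\be\in E$, then $\al\wedge\be\in E$.
\item[(G2)] If $\al\ne\be$ are in $E$ and $\alpha_i=\beta_i$, there is $\ga\in E$ with $\ga\ge\al\wedge\be$, $\gamma_i>\alpha_i$, and $\gamma_j=\min(\alpha_j,\beta_j)$ whenever $\alpha_j\ne\beta_j$.
\item[(G3)] $\bs c+\N^d\subseteq E$ for some $\bs c$. The least such $\bs c$ is the \emph{conductor}.
\end{itemize}
A \emph{good semigroup} is a good submonoid $S$. We always assume that $S$ is \emph{local}, that is, no element of $M=S\setminus\{\bs0\}$ has a zero coordinate. Then $M$ is good. We set $\e=\min M$ and $2M=M+M$.

Let $\Gamma_E$ be the set of all $\al\in(\N\cup\{\infty\})^d$ such that $\al\wedge k\one\in E$ for every $k\ge\max c_i$. It is a compact set containing $E$. For $d=2$, $\Gamma_S$ is the semiring of \cite{MZ}, with operations $\wedge$ and $+$. Its nonzero elements that are irreducible for both operations are called \emph{irreducible absolutes}.

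\begin{definition}
A set $\eta\subseteq\Gamma_S$ is a \emph{system of representatives} of $S$ if the only good semigroup $S'\subseteq S$ with $\eta\subseteq\Gamma_{S'}$ is $S$. The least size of such a set is $\edim(S)$.
\end{definition}

One may also require $\eta$ to consist of irreducible absolutes. Our results hold with either convention: the upper bounds are obtained with irreducible absolutes, and the lower bounds hold for arbitrary $\eta$.

A \emph{step} is a pair $(\p,i)$, thought of as the edge from $\p\in\Z^d$ to $\p+\uu_i$. A vector $\al$ is a \emph{witness} of it if $\al\ge\p$ and $\alpha_i=p_i$. We put $\eps_E(\p,i)=1$ if the step has a witness in $E$ (equivalently, in $\Gamma_E$), and $\eps_E(\p,i)=0$ otherwise. The next lemma is a version of the distance function of \cite{DAnna,BDF}.

\begin{lemma}\label{hilb}
Let $E$ be a good set with conductor $\bs c$.
\begin{enumerate}
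\item $\p\in E$ if and only if $\eps_E(\p,i)=1$ for all $i$.
\item There is a unique $h_E:\Z^d\to\N$ with $h_E(\bs0)=0$ and $h_E(\p+\uu_i)-h_E(\p)=\eps_E(\p,i)$. It satisfies $h_E(\p\vee\q)+h_E(\p\wedge\q)\le h_E(\p)+h_E(\q)$.
\item If $k\ge\max c_i$, then $\p\in E$ if and only if $\p\wedge k\one\in E$.
\item If $F\supseteq E$ is good, then $h_F-h_E$ is nonnegative and non-decreasing. It is identically zero only if $E=F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 follows from (G1). For $i\ne j$ we have $\eps_E(\p+\uu_j,i)\le\eps_E(\p,i)$. Hence item 2 follows from the identity
\begin{equation}\label{square}
\eps_E(\p,i)-\eps_E(\p+\uu_j,i)=\eps_E(\p,j)-\eps_E(\p+\uu_i,j).
\end{equation}
Suppose that the left side is $1$, and let $\al\in E$ witness $(\p,i)$. Then $\alpha_j=p_j$, so $\eps_E(\p,j)=1$. If some $\be\in E$ witnessed $(\p+\uu_i,j)$, then (G2) applied to $\al,\be$ would give a witness of $(\p+\uu_j,i)$. So the right side is $1$, and \eqref{square} follows by symmetry.

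If $p_i\ge c_i$, both terms on the left of \eqref{square} equal $1$. With item 1, this gives item 3. Item 4 follows from $\eps_E\le\eps_F$ and item 1.
\end{proof}

The \emph{length} of $S$ is $l(S)=h_S(\bs c)$, and its genus is $|\bs c|-l(S)$.

Let $\Rb=\C[[t]]^d$, and let $v(f)$ be the vector of orders of $f\in\Rb$. Let $W\subseteq\Rb$ be a vector subspace containing some $t^k\Rb$. We use the following standard facts (cf.\ \cite{DAnna,BDF}). The set $v(W)$ of finite values of elements of $W$ is good, $\Gamma_{v(W)}$ is the set of all values, and
\[
h_{v(W)}(\p)=\dim W/\{f\in W: v(f)\ge\p\}.
\]
In particular, two nested subspaces of this kind with the same values are equal. A \emph{value semigroup} is $v(R)$, where $R$ is the complete local ring of a reduced complex curve singularity with normalization $\Rb$. For $d=2$ the next fact is in \cite{MZ}.

\begin{lemma}\label{ring}
If $S=v(R)$, then $\edim(R)\le\edim(S)$.
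\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of $R$, and let $\eta\not\ni\bs0$ be a system of representatives. Choose $f_{\al}\in\mathfrak m$ of value $\al$ for each $\al\in\eta$, and $k$ with $t^k\Rb\subseteq\mathfrak m^2$. The subring $\C[f_{\al}:\al\in\eta]+t^k\Rb$ has value semigroup $S$, so it equals $R$. Hence the $f_{\al}$ span $\mathfrak m/\mathfrak m^2$.
\end{proof}

\section{Nakayama's lemma for good semigroups}

In this section we bound the embedding dimension by counting steps. A \emph{path} is a sequence of consecutive steps starting at $\bs0$, along which every coordinate tends to infinity. A step $(\p,i)$ with $\p\in\N^d\setminus\{\bs0\}$ is \emph{essential} if it has a witness in $S$ but none in $2M$. By truncation, a step witnessed by a sum of two nonzero elements of $\Gamma_S$ is not essential.

\begin{lemma}\label{nak}
Let $S'\subseteq S$ be good semigroups, and let $\p\in\N^d$ satisfy $h_{S'}(\p)=h_S(\p)$. If $(\p,i)$ is not essential for $S$, then $h_{S'}(\p+\uu_i)=h_S(\p+\uu_i)$.
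\end{lemma}

\begin{proof}
This is clear if $\p=\bs0$ or $\eps_S(\p,i)=0$. Otherwise there is a witness $\be+\ga$ with $\be,\ga\in M$. Since $S$ is local, $\beta_i<p_i$. So the step $(\be\wedge\p,i)$, which is witnessed by $\be$, ends at a point $\le\p$. By Lemma \ref{hilb}.4 it has a witness $\be'\in S'$. In the same way, $(\ga\wedge\p,i)$ has a witness $\ga'\in S'$. Now $\be'+\ga'\ge(\be\wedge\p)+(\ga\wedge\p)\ge\p$ and $\beta_i'+\gamma_i'=p_i$. Thus $\eps_{S'}(\p,i)=1$.
\end{proof}

\begin{theorem}\label{path}
The embedding dimension of $S$ is at most the number of essential steps on any path.
\end{theorem}

\begin{proof}
For each essential step of the path choose, by compactness, a maximal witness in $\Gamma_S$. It is irreducible for $\wedge$ because it is maximal, and for $+$ because the step is essential. Let $\eta$ be the set of these witnesses, and let $S'\subseteq S$ be a good semigroup with $\eta\subseteq\Gamma_{S'}$. By Lemma \ref{nak} and induction, $h_{S'}=h_S$ along the path. Lemma \ref{hilb}.4 gives $S'=S$.
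\end{proof}

\section{Dependent points with almost independent double points}

Let $P=\C[x_1,\dots,x_r]$. For a finite set $Z\subset\PP^{r-1}$ we denote by $I(Z)$ its ideal, and we fix a vector representing each of its points. For $j\ge1$, let $\delta_1(Z,j)$ and $\delta_2(Z,j)$ be the dimensions of the cokernels of
\[
P_j\to\C^Z,\quad f\mapsto(f(z))_z,\qquad\text{and}\qquad P_j\to(\C^r)^Z,\quad f\mapsto(\nabla f(z))_z.
\]
They measure the failure of the points, respectively of the double points, to impose independent conditions in degree $j$. Neither increases when $j$ increases or when $Z$ is replaced by a subset. Moreover, $\delta_1$ decreases strictly with $j$ until it vanishes. A \emph{relation} of $Z$ in degree $j$ is a vector $(\lambda_z)$ with $\sum\lambda_zf(z)=0$ for all $f\in P_j$.

The goal of this section is the following result.

\begin{prop}\label{points}
There are integers $s$ and $r_0\ge s+3$ such that for each $r\ge r_0$ there is a constant $C$ with the following property. For arbitrarily large $n$ there are a finite set $G\subset\PP^{r-1}$ and a hyperplane $H$ such that:
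\begin{enumerate}
\item $|G|\le Cn^s$ and $|G\cap H|\le C$;
\item $\delta_1(G,n)=\delta_1(G\setminus H,n-1)=1$;
\item $\delta_2(G,n-1)\le C$.
\end{enumerate}
\end{prop}

The proof requires a convex body with a special property. We say that a subset of $\R^s$ \emph{spans} if it lies in no affine hyperplane.

\begin{lemma}\label{body}
For some $s$ there is a rational polytope $K\subset\R^s$ whose interior contains no point of $\Z^s$, but contains a spanning subset of $y+\Z^s$ for every $y\notin\Z^s$.
\end{lemma}

\begin{proof}
Take a random lattice of covolume one in $\R^s$, for the Haar--Siegel measure. By Siegel's mean value theorem \cite{Siegel}, with probability at least $3/4$ it has no nonzero point in the centered ball of volume $1/4$. We also use the main theorem of \cite{ORW}: for fixed $\sigma,\kappa>0$ and a convex body of volume $V=s^{3+\sigma}$, with probability tending to $1$ as $s\to\infty$, every translate of the body contains between $(1-\kappa)V$ and $(1+\kappa)V$ lattice points. We apply it with $\kappa=1/2$ to the balls of volumes $s^4$ and $s^5$.

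The ratios between the radii of these three balls tend to $1$. After rescaling, for large $s$ we obtain a lattice $\Lambda$ and radii $\rho_1<\rho_2$ such that:
\begin{itemize}
\item[(a)] the nonzero vectors of $\Lambda$ have length $>1$, and the covolume of $\Lambda$ exceeds the volume of the unit ball;
\item[(b)] every closed ball of radius $\rho_2$ contains more than twice as many points of $\Lambda$ as any closed ball of radius $\rho_1$;
\item[(c)] $\rho_2+3\theta<1.1$, where $\theta=(\rho_2^2-\rho_1^2)^{1/2}$.
\end{itemize}
Applying a linear map close to the identity, and slightly decreasing $\rho_1$ and increasing $\rho_2$, we may assume $\Lambda\subset\Q^s$.

We claim that for every translate $\Lambda'$ of $\Lambda$ and every unit vector $a$, the set
\[
T(\Lambda',a)=\{x\in\Lambda':\ \|x\|<1.1,\ \langle x,a\rangle<0\}
\]
spans. Consider a hyperplane $\langle x,a'\rangle=\gamma$ with $\|a'\|=1$. Choose signs so that $\langle-2\theta a,a'\rangle\le\gamma$, and put $z=-2\theta a-\theta a'$. In the ball of center $z$ and radius $\rho_2$, the cap $\langle x-z,a\rangle\ge\theta$ lies within distance $\rho_1$ of $z+\theta a$. The same holds with $a'$ in place of $a$. By (b), the ball contains some $x\in\Lambda'$ outside both caps. Then $\langle x,a\rangle<0$, $\langle x,a'\rangle<\gamma$, and $\|x\|<1.1$ by (c). This proves the claim.

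By (a), some rational translate $\Lambda_0$ of $\Lambda$ misses the closed unit ball. Set
\[
K=\{x\in[-2,2]^s:\ \langle x,b\rangle\le\|b\|^2\text{ for all }b\in\Lambda_0\cap[-2,2]^s\}.
\]
The interior of $K$ misses $\Lambda_0$. Let $\Lambda'\ne\Lambda_0$ be another translate. Suppose that $x\in\Lambda'$ has $\|x\|<1.1$ and is not interior to $K$, so that $\langle x,b\rangle\ge\|b\|^2$ for some $b\in\Lambda_0$. Then $y=x-b$ is nonzero and
\[
\|y\|^2\le\|x\|^2-\|b\|^2<1/4,\qquad \langle x,y\rangle=\|y\|^2+\langle b,y\rangle>0.
\]
By (a), the coset $\Lambda'-\Lambda_0$ has at most one vector of length less than $1/2$. Let $a$ be its direction if it exists, and any unit vector otherwise. Then $T(\Lambda',a)$ lies in the interior of $K$. A rational affine map sending $\Lambda_0$ to $\Z^s$ completes the proof.
\end{proof}

We fix $s$ and $K$ from now on.

\begin{lemma}\label{shrink}
There is $C_0$ such that $(1-\eps)K\cap(y+\Z^s)$ spans whenever $0<\eps<1$ and $\operatorname{dist}(y,\Z^s)\ge C_0\eps$.
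\end{lemma}

\begin{proof}
Write $K=\{x:\langle a_j,x\rangle\le\gamma_j\text{ for all }j\}$ with $a_j\neq0$ and $|\gamma_j|\le1$. Put $D(x)=\min_j(\gamma_j-\langle a_j,x\rangle)$, so that $D(x)\ge\eps$ implies $x\in(1-\eps)K$. Let $\varphi(y)$ be the maximum of $\min_{b\in T}D(y+b)$ over all spanning sets $T\subset\Z^s$ of size $s+1$. This function is continuous, periodic, and positive outside $\Z^s$.

For small $y\ne0$, the points $b$ of an optimal $T$ lie on the boundary of $K$. Only the inequalities that are equalities at $b$ then affect $D(y+b)$. Hence $\varphi$ is positively homogeneous of degree one near $0$. By compactness, $\varphi(y)\ge\operatorname{dist}(y,\Z^s)/C_0$ for some $C_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{points}]
Choose a positive integer $L$ such that $LK$ is a lattice polytope with an interior lattice point $w$, and every lattice point of $jLK$ is a sum of $j$ lattice points of $LK$. The last property holds for every dilate of a lattice polytope by an integer $\ge s-1$ \cite{BGT}. Let $r_0=\max(|LK\cap\Z^s|,s+3)$. For $r\ge r_0$, list the lattice points of $LK$ as $a_1,\dots,a_r$, with repetitions if needed. Their differences generate $\Z^s$. Below, ``bounded'' means bounded independently of the large integer $\nu$.

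\smallskip\noindent\textbf{Step 1.} Put $m=L(\nu+1)$ and consider the $m^s$ points
\[
Z_0=\{(\zeta^{a_1}:\cdots:\zeta^{a_r}):\ \zeta\in\C^s,\ \zeta_1^m=\dots=\zeta_s^m=1\}.
\]
A monomial $x^u$ of degree $\nu$ restricts to the character $\chi_g$, where $g$ is the class of $\sum u_ia_i$ in $(\Z/m)^s$. The class of $-w$ does not occur, since $mb-w\in\nu LK$ would put $b\in\Z^s$ in the interior of $K$. Thus $\delta_1(Z_0,\nu)>0$.

The map $f\mapsto(x_i\,\partial f/\partial x_i)_i|_{Z_0}$ sends $x^u$ to $\chi_gu$. Therefore
\[
\delta_2(Z_0,\nu)=\sum_g(r-\dim\operatorname{span}F_g),
\]
where $F_g$ is the set of exponent vectors of degree $\nu$ and class $g$. Let $\pi(u)=(\sum u_ia_i,|u|)$. Fix an integral basis of $\ker\pi$, and an integer $B$ bounding the absolute values of its entries.

Suppose that the representatives of $g-B\sum a_i$ in $(\nu-Br)LK$ span. Then $F_g$ contains vectors with all entries $\ge B$ whose images under $\pi$ linearly span $\R^{s+1}$. Adding a basis vector of $\ker\pi$ to one of them gives another element of $F_g$. So $\dim\operatorname{span}F_g=r$.

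Now $(\nu-Br)LK=m(1-\eps)K$ with $m\eps=L(Br+1)$. By Lemma \ref{shrink}, the supposition can fail only if $g-B\sum a_i$ has a representative of length less than $C_0L(Br+1)$. Hence $\delta_2(Z_0,\nu)$ is bounded.

\smallskip\noindent\textbf{Step 2.} Let $Z\subseteq Z_0$ be minimal with $\delta_1(Z,\nu)>0$. Then $\delta_1(Z,\nu)=1$, $\delta_1(Z,\nu+1)=0$, and $\delta_2(Z,\nu)$ is bounded. Change coordinates so that no $x_i$ vanishes at a point of $Z$ and $x_1/x_2$ is injective on $Z$. Let $G$ be the preimage of $Z$ under $(x_i)\mapsto(x_i^2)$, and put $n=2\nu+r$. Then $|G|=2^{r-1}|Z|=O(n^s)$.

Every form is uniquely a sum $\sum_{u\in\{0,1\}^r}x^uf_u(x_1^2,\dots,x_r^2)$. The set $G$ is invariant under sign changes, and squaring is \'etale along it. So the form vanishes, or vanishes doubly, on $G$ if and only if every $f_u$ does so on $Z$. Hence, for $k=1,2$ and $j>r$,
\begin{equation}\label{pull}
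\delta_k(G,j)=\sum_{u\in\{0,1\}^r,\ |u|\equiv j\ (\mathrm{mod}\ 2)}\delta_k\Big(Z,\frac{j-|u|}2\Big).
\end{equation}
It follows that $\delta_1(G,n)=1$, that $\delta_1(G,n-1)=r$, and that $\delta_2(G,n-1)$ is bounded.

Let $(\lambda_z)$ be a nonzero relation of $G$ in degree $n$. It is unique up to a scalar, so its support is invariant under sign changes and is the preimage of a subset of $Z$. By \eqref{pull} for that subset and the minimality of $Z$, the support is all of $G$. Since $G$ lies in no hyperplane, the relations of $G$ in degree $n-1$ are exactly the vectors $(\lambda_z\ell(z))$ with $\ell\in P_1$.

\smallskip\noindent\textbf{Step 3.} Fix $z\in G$, and let $H$ be the hyperplane $z_2x_1=z_1x_2$. Then $G\cap H$ consists of the $2^{r-2}$ points $(z_1:z_2:\pm z_3:\cdots:\pm z_r)$, whose linear span is $H$. So a relation $(\lambda_z\ell(z))$ is supported outside $H$ exactly when $\ell$ vanishes on $H$. This gives $\delta_1(G\setminus H,n-1)=1$.
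\end{proof}

\section{Value semigroups violating Wilf's inequality}

We now come to our main result.

\begin{theorem}\label{main}
For every $r\ge r_0$ and every $B>0$, there is a reduced complex curve singularity $R$ with smooth branches whose value semigroup $S$ satisfies
\[
\edim(S)=\edim(R)=r\qquad\text{and}\qquad|\bs c|>\edim(S)\,l(S)+B.
\]
\end{theorem}

We first construct the curve. Take $G,H,n$ as in Proposition \ref{points}, with $n$ large, and put $G'=G\setminus H$. We enlarge $G$ along a flag of linear spaces, as in the Horace method \cite{Hir}.

Choose a basis $\ell_1,\dots,\ell_r$ of $P_1$ such that the spaces $H_k=\{\ell_1=\dots=\ell_k=0\}$ satisfy $H_1=H$ and $H_2\cap G=\emptyset$. Put $H_0=\PP^{r-1}$. For $1\le k\le r-1$, choose $X_k\subseteq H_k\setminus H_{k+1}$ such that evaluation is an isomorphism from the forms of degree $n-1$ on $H_k$ to $\C^{X_k}$. Since $|G\cap H|\le C<n$, we can arrange $X_1\supseteq G\cap H$.

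Let $D\subseteq P_{n-1}$ be the space of forms vanishing doubly on $G'$, and let $Y$ be a general set of $\dim D$ points. Evaluation $D\to\C^Y$ is then an isomorphism. Define
\[
X_0=G'\cup Y,\qquad X=X_0\cup\dots\cup X_{r-1},\qquad U=I(X_0)_{n-1}.
\]
We have $\delta_1(X_0,n-1)=\delta_1(G',n-1)=1$ and $I(G')_{n-1}=U\oplus D$. Hence
\begin{equation}\label{dimU}
u:=\dim U=(r-1)|G'|+1-\delta_2(G',n-1)\ge(r-1)|G|-rC.
\end{equation}

\begin{lemma}\label{horace}
Let $j\le n$.
\begin{enumerate}
\item For $k\ge1$, a form of degree $j$ vanishing on $X_k\cup\dots\cup X_{r-1}$ vanishes on $H_k$.
\item $I(X)_j=0$ if $j<n$. Moreover $I(X)_n=\ell_1U$ and $\delta_1(X,n)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 is clear for $k=r-1$, when $H_k=X_k$ is a point. By decreasing induction, the form agrees on $H_k$ with $\ell_{k+1}f$, where $f$ has degree at most $n-1$ and vanishes on $X_k$. So $f$ vanishes on $H_k$.

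It follows that $I(X)_j=\ell_1I(X_0)_{j-1}$. As $r-2>s$, for large $n$ we have $|Y|\ge\dim P_{n-1}-r|G|\ge\dim P_{n-2}$. Since $Y$ is general, no nonzero form of degree at most $n-2$ vanishes on it. Finally,
\[
\dim P_n-u=(\dim P_n-\dim P_{n-1})+|X_0|-1=|X|-1.\qedhere
\]
\end{proof}

Since $U\cap D=0$, the directional derivatives at points of $G'$ span the dual of $U$. So we can choose points $z_1,\dots,z_u\in G'$, not necessarily distinct, vectors $w_1,\dots,w_u\in\C^r$, and a basis $f_1,\dots,f_u$ of $U$ such that $(\partial_{w_i}f_k(z_i))_{i,k}$ is the identity matrix. Consider the lines and parabolas
\[
t\mapsto ty\quad(y\in X),\qquad t\mapsto tz_i+t^2w_i\quad(1\le i\le u).
\]
By Lemma \ref{horace}, their number is
\[
d=|X|+u=\dim P_n+1.
\]
We list first the line of $X_{r-1}$, then those of $X_{r-2},\dots,X_0$, and last the parabolas. Let $R$ be the image of the resulting map $\C[[x_1,\dots,x_r]]\to\Rb=\C[[t]]^d$.

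We use the path that goes from $j\one$ to $(j+1)\one$, for $j=0,1,2,\dots$, by raising the coordinates in the order just fixed. We say that these $d$ steps have \emph{level} $j$.

\begin{lemma}\label{high}
Every step of level at least $n+1$ is witnessed by the value of a product of two nonunits of $R$. Moreover $t^{n+1}\Rb\subseteq R$.
\end{lemma}

\begin{proof}
Consider level $n+1$. Each $X_k$, including $X_0$, imposes independent conditions in degree $n$. For the line of $y\in X_k$, take $\ell_{k+1}f$, where $f\in P_n$ vanishes on $X_k\setminus\{y\}$ but not at $y$. For the $i$-th parabola, take $\ell_1f_i$. It vanishes on all the lines, has order $n+1$ on this parabola, and has larger order on the other parabolas. For higher levels, multiply by powers of a linear form $x$ with no zero on $X$.

The witnesses of level $n+1$ give a basis of $t^{n+1}\Rb/t^{n+2}\Rb$. By Nakayama's lemma they generate $t^{n+1}\Rb$ as a $\C[[x]]$-module.
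\end{proof}

Thus $R$ has normalization $\Rb$ and exactly $d$ branches, all smooth. Put $S=v(R)$.

\begin{prop}\label{edim}
We have $\edim(S)=\edim(R)=r$.
\end{prop}

\begin{proof}
Since $I(X)_1=0$, we have $\edim(R)=r$. By Lemma \ref{ring} and Theorem \ref{path}, it suffices to show that our path has at most $r$ essential steps. There are none in level $0$, and by Lemma \ref{high} none in levels above $n$. In level $1$ there are at most $h_S(2\cdot\one)-h_S(\one)\le r$.

Consider a step of level $j$, with $2\le j\le n$, witnessed by the value of a power series. By Lemma \ref{horace}.2, the series has no terms of degree less than $j$. Its part $F$ of degree $j$ vanishes at the tangent directions of all earlier branches, but not at that of the current branch. Every parabola is tangent to an earlier line, so the current branch is the line of some $y\in X_k$.

By Lemma \ref{horace}.1 (trivially if $k=r-1$), $F$ agrees on $H_k$ with a product $\ell_{k+1}f$, where $\deg f=j-1\ge1$. The point $y$ and all earlier points lie in $H_k$. So the value of this product also witnesses the step, which is therefore not essential.
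\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\bs b\in\N^d$ have coordinate $n$ on the lines of $X\setminus G$, and $n+1$ on the other $|G|+u$ branches. Since $\delta_1(X,n)=\delta_1(G,n)=1$, every relation of $X$ in degree $n$ is supported on $G$. So for each $y\in X\setminus G$, some form of degree $n$ vanishes on $X\setminus\{y\}$ but not at $y$. It has order $n$ on the line of $y$ and larger order on all other branches. Together with Lemma \ref{high}, this gives $\bs b+\N^d\subseteq S$. Hence $\bs c\le\bs b$ and $l(S)=h_S(\bs b)-|\bs b-\bs c|$, so that
\[
|\bs c|-r\,l(S)\ge|\bs b|-r\,h_S(\bs b).
\]

All elements of $I(G)_n+(x_1,\dots,x_r)^{n+1}$ have value at least $\bs b$. Therefore
\[
h_S(\bs b)\le\binom{n+r-1}{r}+|G|-1=\frac{n(d-1)}r+|G|-1.
\]
On the other hand, $|\bs b|=nd+|G|+u$. Using \eqref{dimU}, we obtain
\[
|\bs c|-r\,l(S)\ \ge\ n+r+u-(r-1)|G|\ \ge\ n+r-rC.
\]
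Here $C$ is independent of $n$, and $n$ can be arbitrarily large. Proposition \ref{edim} completes the proof.
\end{proof}

\section{Good semigroups of maximal embedding dimension}

As a second application of Section 3, we compare the two notions of maximal embedding dimension.

\begin{theorem}\label{med}
Let $S\subseteq\N^d$ be a local good semigroup.
\begin{enumerate}
\item $\edim(S)\le|\e|$, and equality implies $2M=\e+M$.
\item If $d=2$, or if $S$ is a value semigroup, then $\edim(S)=|\e|$ if and only if $2M=\e+M$.
\item For all $d\ge3$ and $m\ge1$, there is such an $S$ with $2M=\e+M$ and $\edim(S)\le|\e|-m$.
\end{enumerate}
\end{theorem}

For the last item we need a converse of Lemma \ref{hilb}.

\begin{lemma}\label{converse}
Let $h:\N^d\to\N$ have $h(\bs0)=0$ and increments $\eps(\p,i)=h(\p+\uu_i)-h(\p)\in\{0,1\}$. Suppose that $\eps(\p,i)$ is non-increasing in $p_j$ for $j\ne i$, and that for some $k$ it equals $1$ whenever $p_i\ge k$. Then $E=\{\p:\eps(\p,i)=1\text{ for all }i\}$ is good, and $h_E=h$ on $\N^d$.
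\end{lemma}

\begin{proof}
The increments satisfy \eqref{square}. So a step with increment $0$ does not change the increments in the other directions. Following such steps from $\p$, we reach an element $\overline\p\in E$ that witnesses every $(\p,i)$ with $\eps(\p,i)=1$. Conversely, a step with a witness in $E$ has increment $1$ by monotonicity. Thus $\eps_E=\eps$, and (G1) follows. Property (G3) is clear.

For (G2), put $\p=\al\wedge\be$ and $\q=\p+\uu_i$. If $\alpha_j\ne\beta_j$, then $\eps(\p+\uu_j,i)=1$, and \eqref{square} gives $\eps(\q,j)=1$. So we can take $\ga=\overline\q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{med}]
1. For large $\p$ we have $h_M(\p)-h_{\e+M}(\p)=h_M(\p)-h_M(\p-\e)=|\e|$. So every path has exactly $|\e|$ steps witnessed in $M$ but not in $\e+M$. These include its essential steps, and Theorem \ref{path} gives the bound.

Suppose that $\al\in2M\setminus(\e+M)$. By Lemma \ref{hilb}.1, some step $(\al,i)$ has no witness in $\e+M$. It is witnessed by $\al$, so it is not essential. A path through it has at most $|\e|-1$ essential steps.

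\smallskip
2. Assume $2M=\e+M$. Suppose first that there are subspaces $t^k\Rb\subseteq W\subseteq V\subseteq\Rb$ with $v(W)=\e+M$ and $v(V)=M$. Then $\dim V/W=|\e|$. Let $\eta\subseteq\Gamma_S\setminus\{\bs0\}$ have fewer than $|\e|$ elements. Adjoin to $W$ one element of $V$ of value $\al$ for each $\al\in\eta$. This gives a subspace $V'\subsetneq V$. The good set $S'=v(\C+V')$ is properly contained in $S$, and it is a semigroup because it contains $2M$. Since $\eta\subseteq\Gamma_{S'}$, the set $\eta$ is not a system of representatives.

It remains to find $V$ and $W$. If $S=v(R)$, take $V=\mathfrak m$ and $W=x\mathfrak m$, where $v(x)=\e$.

Let $d=2$, and let $k\one$ dominate the conductors of $M$ and $\e+M$. For either of these sets $E$, let $A_E$ consist of the largest elements of $\Gamma_E$ on the lines $\alpha_1=a$ and $\alpha_2=a$, $a<k$, that meet $\Gamma_E$. By (G2), an element of $A_E$ is the largest on the line given by any of its finite coordinates. So distinct elements of $A_E$ share no finite coordinate.

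Choose any $f_{\al}\in\Rb$ of value $\al$ for each $\al\in A_E$, and let $V_E$ be their span plus $t^k\Rb$. The value of a linear combination of the $f_{\al}$ is the infimum of the $\al$ involved. Also, every element of $E\cap[0,k]^2$ is the infimum of $k\one$ and at most two elements of $A_E$. Thus $v(V_E)$ and $E$ agree in $[0,k]^2$, and they are equal by Lemma \ref{hilb}.3. We take $V=V_M$, and then $W=V_{\e+M}$ with the $f_{\al}$ chosen in $V$.

\smallskip
3. The construction is modelled on the V\'amos matroid and its violation of Ingleton's inequality \cite{Ing}. Put $\w=(2,2,2,1,\dots,1)$. For $\bs0\le\q\le\w$, set $a=\max(q_1,q_4,\dots,q_d)$, $b=q_2$, $c=q_3$, and define
\begin{gather*}
\sigma_0=0,\qquad\sigma_1=\min(1,a+b+c),\qquad\sigma_2=\min\big(2,\min(a,1)+\min(b,1)+c\big),\\
\sigma_3=\min\big(4,\ a+b+c,\ 3+\min(a,b,c)\big),\qquad\sigma_4=|\q|.
\end{gather*}
Raising one of $a,b,c$ from $0$ to $1$ always raises $\sigma_3$. Raising it from $1$ to $2$ does so exactly when the other two are at most $1$. With this description one checks that each $\sigma_k$ has increments in $\{0,1\}$, non-increasing in the other coordinates. Moreover, a step that raises $\sigma_k$ also raises $\sigma_{k+1}$. For $k=2$, this is because such a step starts at a point with $a+b+c\le2$.

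Let $\tau_j=\sigma_1$ for $j\in\{0,m,2m\}$, and $\tau_j=\sigma_0$ for the other $j<3m$. Let $\tau_j$ be $\sigma_2$ for $3m\le j<4m$, $\sigma_3$ for $4m\le j<5m$, and $\sigma_4$ for $j\ge5m$. Lemma \ref{converse} gives a good set $S$ with
\[
h_S(\p)=\sum_{j\ge0}\tau_j\big(((\p-j\w)\vee\bs0)\wedge\w\big)\qquad(\p\in\N^d).
\]
The step $(\p,i)$ affects only the summand with $j=\lfloor p_i/w_i\rfloor$.

Put $\e=m\w$. The set $S$ consists of $\bs0,\e,2\e$ and of elements $\ge3\e$, and it contains $5\e+\N^d$. Every step raising $\tau_j$ also raises $\tau_{j+m}$, so $\e+S\subseteq S$. It follows that $S$ is a local good semigroup with multiplicity vector $\e$, and that $2M=\e+M$.

Choose a path through all the points $j\w$. In each box $[j\w,(j+1)\w]$ with $4m\le j<5m$, it has $\sigma_3(\w)-\sigma_2(\w)=2$ steps witnessed in $M$ but not in $\e+M$. So it has at most $|\e|-2m$ essential steps outside these boxes. Write $A=2\uu_1$, $B=2\uu_2$, $C=2\uu_3$. Let $\eta$ consist of maximal witnesses of those essential steps, and of the $m$ essential steps $(j\w+A+B,3)$ with $4m\le j<5m$. Then $|\eta|\le|\e|-m$.

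Let $S'\subseteq S$ be a good semigroup with $\eta\subseteq\Gamma_{S'}$. As in Theorem \ref{path}, it suffices to prove the following for $4m\le j<5m$: if $h_{S'}$ and $h_S$ agree at $j\w$, then they agree at $(j+1)\w$.

Under this assumption, $S$ and $S'$ witness the same steps below $j\w$, and in particular $\e\in S'$. Adding $\e$ to the witnesses in the box of index $j-m$, we see that
\[
g(\q)=h_{S'}(j\w+\q)-h_{S'}(j\w)-\sigma_2(\q)
\]
is non-decreasing on $[\bs0,\w]$. So is $\sigma_3-\sigma_2-g$, and both functions vanish at $\bs0$. The function $\sigma_3-\sigma_2$ is $0$ at $C$, and is $1$ at $A$, $B$, $A+C$ and $B+C$. Hence $g(C)=0$, $g(A+C)=g(A)$ and $g(B+C)=g(B)$.

Now $\sigma_2=2$ at $C$, $A+C$, $B+C$, $A+B$ and $A+B+C$. The witness in $\eta$ and the inequality in Lemma \ref{hilb}.2 give
\[
g(A+B)+1\le g(A+B+C)\le g(A)+g(B)\le2g(A+B).
\]
Therefore $g(A+B)\ge1$, and $g(\w)\ge2=\sigma_3(\w)-\sigma_2(\w)$, as required.
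\end{proof}

\begin{ex}
For $d=3$ and $m=1$, the nonzero elements of $S$ are
\[
(2,2,2),\quad(4,4,4),\quad(6,6,6),\quad(6,6,7),\quad(k,6,6),\ (6,k,6)\ \ (k\ge8),
\]
together with those of $\{8,9\}^3$ and of $\{8,10,11,12,\dots\}^3$. Here $2M=\e+M$ and $|\e|=6$. However, the five vectors
\[
(2,2,2),\quad(6,6,7),\quad(\infty,\infty,8),\quad(\infty,11,\infty),\quad(\infty,\infty,11)
\]
form a system of representatives. By Theorem \ref{med}.2, $S$ is not a value semigroup.
\end{ex}

\end{document}
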